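\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\KKK}{\mathrm{K3}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\rr}{\mathfrak r}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{Miyaoka's bound on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

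\begin{abstract}
We extend Miyaoka's bound of 24 smooth rational curves of low degree on a K3 surface of high degree to all projective hyperk\"ahler manifolds, with exceptional divisors in place of curves. In dimension $2n$ there are at most $24\sqrt[n]{n!}$ of them. For each known deformation type we find the exact maximum, and we show that it occurs in every large degree.
\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface of degree $2h$ carries at most $24$ rational curves of degree $\leq d$ as soon as $h$ is large compared with $d$. Miyaoka deduced this from his orbibundle inequality and asked how sharp the estimate is \cite{Mi09}. Degtyarev settled the case of lines \cite{De}. Rams and Sch\"utt extended the bound to characteristic $p>3$ \cite{RS24}, and showed that for even $d$ it is reached by smooth curves in every large degree \cite{RS}.

This paper treats the same problem in higher dimension. Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$ with Beauville--Bogomolov--Fujiki form $q$, and let $H$ be an ample class. A prime divisor $E\subset X$ is called \emph{exceptional} if $q(E)<0$, and its \emph{degree} is $q(E,H)$. Such divisors are uniruled \cite{Bo}. On a K3 surface they are exactly the smooth rational curves. For a deformation type $\cD$ we put
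$$
\rr_\cD(h,d):=\sup\ \#\{E\subset X \text{ exceptional}:\ q(E,H)\leq d\},
$$
where $(X,H)$ runs through the polarized manifolds of type $\cD$ with $q(H)=2h$.

Hyperk\"ahler manifolds have not been classified. Nevertheless, Miyaoka's number 24 has a counterpart for all of them. It involves the deformation invariant
$$
\nu:=\Bigl(n!\int_X\sqrt{\td_X}\Bigr)^{1/n}.
$$

\begin{theo}\label{thm1}
Let $\cD$ be any deformation type of hyperk\"ahler manifolds of dimension $2n$, and let $d\geq1$. Then
$$
\rr_\cD(h,d)\leq\max\{24\nu,\ 5n-1\}\qquad\text{for } h\gg0 .
$$
\end{theo}

For K3 surfaces $\nu=1$, and we recover the number 24. For type $\KKK^{[2]}$ one has $\nu=5/4$, and we shall see that the resulting bound of 30 is sharp as well. Jiang proved that $\int_X\sqrt{\td_X}<1$ for $n\geq2$ \cite{Ji}. Since $n/3<\sqrt[n]{n!}\leq(n+1)/2$, we obtain a bound that depends on the dimension alone:

\begin{cor}\label{cor}
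For every deformation type $\cD$ of dimension $2n$ and every $d$,
$$
\rr_\cD(h,d)\leq 24\sqrt[n]{n!}\leq12(n+1)\qquad\text{for } h\gg0 .
$$
\end{cor}

Our second theorem answers the question of sharpness for all known types. These are the Hilbert schemes of points on K3 surfaces, the generalized Kummer varieties and O'Grady's two examples.

\begin{theo}\label{thm2}
For the known deformation types of dimension $\geq4$, define $N_\cD$ by
$$
\begin{array}{c|c|c|c|c|c|c|c}
\cD & \KKK^{[2]} & \KKK^{[n]} & \KKK^{[n]} & \OG10 & \OG6 & \Kum_2 & \Kum_n\\
 & & n\geq3 \text{ odd} & n\geq4\text{ even} & & & & n\geq3\\ \hline
N_\cD & 30 & 34 & 32 & 32 & 8 & 3 & 2
\end{array}
$$
\begin{enumerate}
\item For every $d$ one has $\rr_\cD(h,d)\leq N_\cD$ for $h\gg0$.
\item There are a manifold $X$ of type $\cD$ and an integer $d_0$ with the following property. For every integer $h\gg0$, some ample class $H$ on $X$ with $q(H)=2h$ admits $N_\cD$ exceptional divisors of degree $\leq d_0$.
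\end{enumerate}
In particular, $\rr_\cD(h,d)=N_\cD$ for every $d\geq d_0$ and every integer $h\gg0$.
\end{theo}

Thus, as for conics in \cite{RS}, the answer involves no congruence conditions on $h$.

The proof of Theorem~\ref{thm1} does not use the orbibundle inequality. We apply Bogomolov's inequality to a sheaf of logarithmic forms to bound the sum of the numbers $|q(E)|$ from above (Section~\ref{s:ineq}). Then we bound their average from below by the integrality of the Riemann--Roch polynomial (Section~\ref{s:general}). Theorem~\ref{thm2} rests on the study of parabolic configurations, the method that \cite{De} and \cite{RS24} use for surfaces.

In two respects our results fall short of Miyaoka's. We do not count the analogues of singular rational curves, and we do not make the threshold for $h$ explicit. See Section~\ref{s:final}.

\begin{conv}
We work over the complex numbers. Hyperk\"ahler means projective irreducible holomorphic symplectic. Root lattices are negative definite, and $U$ is the hyperbolic plane. For $x$ in a lattice $\Lambda$ we write $\dv(x)$ for the positive generator of $q(x,\Lambda)$.
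\end{conv}

\section{Preliminaries}\label{s:prelim}

Let $X$ be hyperk\"ahler of dimension $2n$, and let $\Lambda=H^2(X,\ZZ)$. The form $q$ is integral of signature $(3,b_2-3)$ on $\Lambda$, and it is hyperbolic on $\NS(X)$.

\begin{Fact}[\cite{Hu}, \cite{HS}, \cite{Ni}]\label{f:RR}
There are positive constants $a,\rho$ and a polynomial $P$ of degree $n$ with leading coefficient $a$, all depending only on the deformation type, such that
\begin{equation}\label{eq:NW}
\chi(L)=P(q(L)),\qquad \int_X\sqrt{\td_X}\,\exp(\alpha)=a\,(q(\alpha)+\rho)^n
\end{equation}
for all line bundles $L$ and all $\alpha\in\Lambda$.
\end{Fact}

Put $c=(2n)!\,a$ and $u=(n!\,a)^{-1/n}$. As $\sqrt{\td_X}=1+c_2/24+\cdots$, the terms of degree $2n$, $2n-2$ and $0$ in $\alpha$ give
\begin{equation}\label{eq:Fujiki}
\alpha^{2n}=c\,q(\alpha)^n,\qquad c_2\,\alpha^{2n-2}=\frac{12\rho\, c}{2n-1}\,q(\alpha)^{n-1},\qquad \nu=\rho/u .
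\end{equation}

\begin{Fact}[\cite{Bo}, \cite{Dr}, \cite{Ma13}]\label{f:div}
Prime divisors have positive degree, and distinct prime divisors $D,D'$ satisfy $q(D,D')\geq0$. If $E$ is exceptional, then $2q(E,x)/q(E)\in\ZZ$ for all $x\in\Lambda$. In particular, the reflection $s_E$ is an isometry of $\Lambda$.
\end{Fact}

For the known types, a \emph{root} is a primitive vector $x\in\Lambda$ as in the following table:
$$
\begin{array}{l|l|l}
\cD&\Lambda&\text{roots}\\ \hline
\KKK^{[n]}&U^3\oplus E_8^2\oplus\langle2-2n\rangle& q(x)=-2,\ \text{ or }\ q(x)=2-2n,\ (n-1)\mid\dv(x)\\
\Kum_n&U^3\oplus\langle-2-2n\rangle& q(x)=-2-2n,\ (n+1)\mid\dv(x)\\
\OG6&U^3\oplus\langle-2\rangle^2& q(x)\in\{-2,-4\},\ \dv(x)=2\\
\OG10&U^3\oplus E_8^2\oplus A_2& q(x)=-2,\ \text{ or }\ q(x)=-6,\ \dv(x)=3
\end{array}
$$

\begin{Fact}[\cite{Ma13}, \cite{Yo}, \cite{MR}, \cite{MO}]\label{f:roots}
Let $X$ be of known type. The class of every exceptional divisor is a multiple of a root. Conversely, every root in $\NS(X)$ has a non-zero effective multiple.
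\end{Fact}

\begin{Fact}[\cite{Ma11}, \cite{AV15}, \cite{AV17}]\label{f:walls}
Let $X$ be of known type. There are a constant $\beta$ and a set of classes $z\in\NS(X)$ with $-\beta\leq q(z)<0$, whose orthogonal hyperplanes are called \emph{walls}, with the following properties. For each exceptional $E$, the hyperplane $E^\perp$ is a wall. The walls cut the positive cone of $\NS(X)_\RR$ into chambers. The chambers on which all exceptional divisors are positive are precisely the ample cones of the hyperk\"ahler birational models of $X$.
\end{Fact}

These models are isomorphic in codimension one, so they have the same exceptional divisors.

We regard a set of exceptional divisors as a graph, joining $E\neq E'$ if $q(E,E')>0$. We shall use the following form of the Perron--Frobenius theorem. If a finite connected set has a negative semidefinite but degenerate Gram matrix, then the kernel is spanned by a single vector with positive entries.

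\section{An inequality for arbitrary polarizations}\label{s:ineq}

\begin{prop}\label{p:ineq}
Let $H$ be an ample class with $q(H)=2h$ on a hyperk\"ahler manifold of dimension $2n$. Let $E_1,\dots,E_N$ be distinct exceptional divisors of degree $\leq d$. Then
$$
\sum_{i=1}^N|q(E_i)|\leq24\rho+\frac{(4n-3)N^2d^2}{2h}.
$$
\end{prop}

\begin{proof}
Write $d_i=q(E_i,H)$ and $D=\sum E_i$. The proof has three steps.

\subsection{Step 1}
Let $\cW$ be the sheaf of rational $1$-forms generated by $\Omega_X$ and the forms $df_i/f_i$, where $f_i$ is a local equation of $E_i$. (Such sheaves appear in \cite{CHKS} and \cite{Do}.) It is torsion-free, whatever the singularities of $D$.

A form $\sum g_i\,df_i/f_i$ is regular if and only if each $g_i$ vanishes on $E_i$, as one sees by taking the residue at the generic point of $E_i$. Hence there is an exact sequence
$$
0\to\Omega_X\to\cW\to\bigoplus_i\cO_{E_i}\to0,
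$$
which gives
\begin{equation}\label{eq:ch}
c_1(\cW)=D,\qquad 2\,\ch_2(\cW)=-2c_2(X)-\sum E_i^2 .
\end{equation}

\subsection{Step 2}
By Yau's theorem, $\Omega_X$ is $H$-semistable of slope zero. Every torsion-free quotient of $\cW$ contains a quotient of $\Omega_X$ of the same rank, so its slope is non-negative. Therefore the Harder--Narasimhan factors $\cG_k$ of $\cW$ satisfy
$$
\gamma_k:=c_1(\cG_k)H^{2n-1}\geq0,\qquad\sum\gamma_k=DH^{2n-1}.
$$
Bogomolov's inequality and the Hodge index theorem yield
$$
2\,\ch_2(\cG_k)H^{2n-2}\leq\frac{c_1(\cG_k)^2H^{2n-2}}{\operatorname{rk}\cG_k}\leq\frac{\gamma_k^2}{H^{2n}} .
$$
Summing over $k$ and using \eqref{eq:ch}, we find
\begin{equation}\label{eq:Bog}
-\sum E_i^2H^{2n-2}\leq2c_2(X)H^{2n-2}+\frac{(DH^{2n-1})^2}{H^{2n}} .
\end{equation}

\subsection{Step 3}
Expanding the first formula of \eqref{eq:Fujiki} at $\alpha=H+tE_i$ gives
$$
E_iH^{2n-1}=c\,d_i(2h)^{n-1},\qquad
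E_i^2H^{2n-2}=\frac{c\,(2h)^{n-1}}{2n-1}\Bigl(q(E_i)+\frac{(2n-2)d_i^2}{2h}\Bigr).
$$
Insert these and \eqref{eq:Fujiki} into \eqref{eq:Bog}, and divide by $c(2h)^{n-1}/(2n-1)$. The result is
$$
\sum|q(E_i)|\leq24\rho+\frac{(2n-1)(\sum d_i)^2+(2n-2)\sum d_i^2}{2h},
$$
which implies the proposition.
\end{proof}

\section{Arbitrary deformation types}\label{s:general}

The first lemma adapts an argument from \cite{De} and \cite{RS24}.

\begin{lemm}\label{l:semidef}
Fix $\cD$, $d$ and $N$. For $h\gg0$, any $N$ distinct exceptional divisors of degree $\leq d$ have a negative semidefinite Gram matrix.
\end{lemm}

\begin{proof}
Proposition~\ref{p:ineq} bounds the diagonal entries independently of $(X,H)$. Since $\NS(X)$ is hyperbolic, we have
\begin{equation}\label{eq:Hodge}
2h\,q(x)\leq q(x,H)^2\qquad\text{for all } x\in\NS(X).
\end{equation}
For $x=E_i+E_j$ this bounds the other entries, which are non-negative. So only finitely many Gram matrices occur.

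For each one that is not negative semidefinite, fix an integral vector $(m_i)$ of positive square. If this matrix occurs on $(X,H)$, then \eqref{eq:Hodge} gives $2h\leq d^2(\sum|m_i|)^2$.
\end{proof}

\begin{lemm}\label{l:mean}
If $E_1,\dots,E_k$ are pairwise orthogonal exceptional divisors and $k\geq n$, then $\sum|q(E_i)|\geq ku$.
\end{lemm}

\begin{proof}
By \eqref{eq:NW} and orthogonality,
$$
\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,\chi\Bigl(\cO_X\bigl(\textstyle\sum_{i\in I}E_i\bigr)\Bigr)
$$
is an $n$-fold finite difference of $P$, with steps $q(E_1),\dots,q(E_n)$. It therefore equals $n!\,a\,q(E_1)\cdots q(E_n)$. As it is a non-zero integer, we get $\prod_{i\leq n}|q(E_i)|\geq u^n$.

The same holds for every subset of size $n$. Multiplying over all such subsets shows that the geometric mean of the $k$ numbers $|q(E_i)|$ is at least $u$. Hence so is their arithmetic mean.
\end{proof}

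\subsection{Proof of Theorem~\ref{thm1}}
Let $N$ be the least integer with $N>24\nu$ and $N\geq5n$. Suppose that $E_1,\dots,E_N$ are distinct exceptional divisors of degree $\leq d$, and that $h$ is large enough for Lemma~\ref{l:semidef} to apply.

Put $v_i=E_i/\sqrt{|q(E_i)|}$. By Fact~\ref{f:div}, $4q(v_i,v_j)^2$ is an integer, so $q(v_i,v_j)\geq1/2$ along every edge. If $E_i$ has $k$ neighbours $E_j$, then
$$
0\geq q\Bigl(v_i+\frac12\sum_jv_j\Bigr)\geq-1-\frac k4+\frac k2 ,
$$
so $k\leq4$.

By the Hajnal--Szemer\'edi theorem \cite{HSz}, a graph of maximal valency $\leq4$ can be partitioned into five independent sets whose sizes differ by at most one. Since $N\geq5n$, each of these sets has at least $n$ elements. We apply Lemma~\ref{l:mean} to each of them and combine the result with Proposition~\ref{p:ineq}:
$$
Nu\leq\sum|q(E_i)|\leq24\nu u+\frac{(4n-3)N^2d^2}{2h}.
$$
As $N>24\nu$, this is impossible for large $h$. \qed

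\section{Known types, upper bounds}\label{s:upper}

From now on $X$ is of known type.

\subsection{Vertical divisors}
Let $e\in\NS(X)$ be a primitive isotropic class with $q(e,H)>0$, such that $q(e,E)\geq0$ for all exceptional $E$. Then $q(e,D)\geq0$ for every prime divisor $D$, because the remaining ones lie in the closed positive cone. We call an exceptional divisor \emph{vertical} if it is orthogonal to $e$.

The lattice
$$
M=(e^\perp\cap\NS(X))/\ZZ e
$$
is negative definite of rank at most $b_2-4$. Let $R\subset M$ be the finite set of images of the roots in $e^\perp\cap\NS(X)$. For any finite set $R'$ of non-zero vectors in $M$ we put
$$
f(R')=\operatorname{rank}R'+\#\{\text{connected components of } R'\},
$$
where two vectors are joined if they are not orthogonal.

\begin{lemm}\label{l:vertical}
The number of vertical divisors is $f(R)$.
\end{lemm}

\begin{proof}
We first show that every root $r\in e^\perp\cap\NS(X)$ lies in the $\QQ$-span of a single connected component of the graph of vertical divisors. By Fact~\ref{f:roots} we may assume that $r$ is $\QQ$-effective, and we argue by induction on $q(r,H)$.

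All components of an effective representative of $r$ are orthogonal to $e$. Since $q(r)<0$, one of them, $E$, has $q(r,E)<0$, and $E$ is vertical by Fact~\ref{f:div}. The root $r'=s_E(r)=r-\lambda E$ has smaller degree, as $\lambda>0$. If $r'$ is $\QQ$-effective, then by induction it lies in the span of one component. This component contains $E$ because $q(r',E)\neq0$, so we are done.

Otherwise $-r'$ is $\QQ$-effective, and $\lambda E=r+(-r')$. Write the sum of the two effective representatives as $\mu E+Z$, where $Z$ does not contain $E$. Then $(\lambda-\mu)q(E)=q(Z,E)\geq0$, so $\lambda\leq\mu$. Comparing degrees gives $Z=0$. Thus $r$ is a multiple of $E$.

Now let $A$ be a component, and let $r$ be a root proportional to one of its members. The vector $r+q(r)e$ has the same square as $r$ and is congruent to $r$ modulo $q(r)\Lambda$. So it is primitive of the same divisibility, and hence a root. It is not orthogonal to $r$, so it lies in the span of $A$. Therefore $e$ lies in the span of a finite connected subset $A'\subset A$.

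By Perron--Frobenius, $e$ is a combination of all members of $A'$ with positive coefficients. No further vertical divisor can be adjacent to $A'$, so $A=A'$. Moreover, the image of $A$ in $M$ has rank $\#A-1$. Different components have orthogonal images, and by the first part of the proof they correspond bijectively to the components of $R$. Summing over the components proves the lemma.
\end{proof}

\subsection{Long roots}
Let $t=n-1$ for $\KKK^{[n]}$ with $n\geq3$, let $t=n+1$ for $\Kum_n$, and let $t=3$ for $\OG10$. We call the roots of square $-2t$ \emph{long}.

\begin{lemm}\label{l:long}
Suppose that two long roots $\delta,\delta'$ span a negative definite plane. Then either $t=2$ and $q(\delta,\delta')=0$, or $t=3$ and $q(\delta,\delta')=\pm3$. In both cases the plane is spanned over $\QQ$ by $(-2)$-vectors of $\Lambda$.
\end{lemm}

\begin{proof}
After a change of sign, $q(\delta,\delta')=\epsilon t$ with $\epsilon\in\{0,1\}$. Both $\delta/t$ and $\delta'/t$ have order $t$ in the cyclic group $\Lambda^\vee/\Lambda$. So $\delta'/t\equiv k\delta/t$ for some integer $k$. Evaluating the discriminant form, we get
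$$
k^2\equiv1,\qquad\epsilon\equiv-2k\pmod t .
$$
Hence $t$ divides $4-\epsilon^2$, and $t$ divides $2$ if $\epsilon=0$.

If $\epsilon=0$, then $t=2$ and we take the vectors $(\delta\pm\delta')/2$. If $\epsilon=1$, then $t=3$ and $k\equiv1$, and we take $(\delta-\delta')/3$ and $(\delta+2\delta')/3$.
\end{proof}

For the types $\KKK^{[n]}$ and $\OG10$, the set $R$ contains the set $R_0$ of all $(-2)$-vectors of $M$. For $\KKK^{[2]}$ the two sets coincide.

\begin{lemm}\label{l:dich}
For the types $\KKK^{[n]}$ with $n\geq3$ and $\OG10$, one of the following holds.
\begin{enumerate}
\item $R$ lies in the $\QQ$-span of $R_0$, and $f(R)\leq f(R_0)$.
\item The long roots in $R$ span a line orthogonal to $R_0$, and $f(R)=f(R_0)+2$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $R$ lies in the span of $R_0$, then every component of $R$ meets $R_0$, which gives (1). Otherwise some long root $\delta$ lies outside this span. By Lemma~\ref{l:long}, all long roots in $R$ are proportional to $\delta$. So the reflections in $R_0$ preserve the line $\QQ\delta$, and hence $\delta\perp R_0$.
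\end{proof}

\subsection{Short roots}
Let $L=U^3\oplus E_8^2$ be the K3 lattice.

\begin{lemm}\label{l:ADE}
Let $C\in L$ be primitive with $C^2>0$. Let $R_0$ be the set of $(-2)$-vectors in a primitive negative definite sublattice $M\subset C^\perp$. Then $f(R_0)\leq32$. If $C^2\equiv2\bmod4$, then $f(R_0)\leq30$.
\end{lemm}

\begin{proof}
Take a K3 surface whose N\'eron--Severi lattice is the primitive closure of $\ZZ C\oplus M$. After reflections and a change of sign we may assume that $C$ is nef. Then $R_0$ is the root system of the curves orthogonal to $C$. Contracting them gives rational double points with Milnor numbers $\mu_j$ and local fundamental groups $G_j$. We have $f(R_0)=\sum(\mu_j+1)$, and by \cite{Mi84}
\begin{equation}\label{eq:Mi84}
\sum w_j\leq24,\qquad w_j=\mu_j+1-1/|G_j| .
\end{equation}

Suppose that $f(R_0)\geq31$, so that $\sum1/|G_j|\geq7$. Let $k$ be the number of nodes. A node has $w_j=3/2$, and every other point satisfies $1/|G_j|\leq w_j/8$. Thus $k/2+(24-3k/2)/8\geq7$, that is, $k\geq13$. For $k=13$, inequality \eqref{eq:Mi84} leaves room for at most one more point, with $\mu_j\leq3$, so $f(R_0)\leq30$. For $k\geq14$ it leaves only the possibilities $14A_1+A_2$ and $16A_1$.

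Consider $14A_1+A_2$. A non-empty set of disjoint $(-2)$-curves whose sum is divisible by $2$ has $8$ or $16$ members \cite{Nik}. So the linear relations between the 14 nodal classes in $L/2L$ form a binary code of length 14 whose non-zero words have weight 8. Its dimension $s$ satisfies $8(2^s-1)\leq14\cdot2^{s-1}$, so $s\leq3$. The nodal classes thus span a totally isotropic subspace of dimension $\geq11$ in the orthogonal complement of $A_2/2A_2$. This complement is non-degenerate of dimension 20, a contradiction.

In the case $16A_1$, the orthogonal complement of the curves in $L$ is $U(2)^3$ by \cite{Nik}. Hence $C^2\equiv0\bmod4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}(1)}
We first check that $f(R)\leq N_\cD$ for every $e$ as above.

\smallskip\noindent
\emph{Type $\KKK^{[n]}$.} Write $\Lambda=v^\perp\subset U\oplus L$ with $v^2=2n-2$. The quotient $e^\perp/\ZZ e$, formed in $U\oplus L$, is isometric to $L$. The image of $v$ in it is a multiple $kC$ of a primitive vector, and $M$ is a primitive sublattice of $C^\perp$. If $n$ is even, then $C^2\equiv2\bmod4$. So Lemmas~\ref{l:dich} and~\ref{l:ADE} give the bounds 30, 34 and 32.

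\smallskip\noindent
\emph{Type $\OG10$.} The discriminant form has no non-zero isotropic element, so $\dv(e)=1$. Hence $M$ is a primitive sublattice of $K=U^2\oplus E_8^2\oplus A_2$. Suppose that $f(R)>32$.

In case (2) of Lemma~\ref{l:dich}, let $r$ be the long root. In case (1), the system $R_0$ has rank $\leq20$ and hence at least 13 components, and we let $r$ span a component $A_1$. In both cases $f(R)\leq2+f(R_0\cap r^\perp)$.

By Eichler's criterion, an isometry of $K$ moves $r$ into $A_2$. So $r^\perp\cong U^2\oplus E_8^2\oplus\langle-k\rangle$ with $k=2$ or $6$. This is the lattice $C^\perp\subset L$ for $C^2=k$. Lemma~\ref{l:ADE} now gives $f(R)\leq32$, a contradiction.

\smallskip\noindent
\emph{Type $\OG6$.} Here $f(R)\leq2\operatorname{rank}M\leq8$.

\smallskip\noindent
\emph{Type $\Kum_n$.} For $n\geq3$, no two roots span a negative definite plane, by Lemma~\ref{l:long}. Thus $f(R)\leq2$.

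For $n=2$, no two roots are orthogonal. We claim that no three roots $r_1,r_2,r_3$ span a negative definite space of dimension three. Indeed, we could arrange that $q(r_1,r_2)=q(r_1,r_3)=3$. If $q(r_2,r_3)=3$, then $r_1+r_2+r_3$ is isotropic. If $q(r_2,r_3)=-3$, then the root $s_{r_1}(r_2)=r_1+r_2$ is orthogonal to $r_3$. This proves the claim, so $f(R)\leq3$.

\smallskip
Now suppose that there are $N_\cD+1$ exceptional divisors of degree $\leq d$, with $h\gg0$. Their Gram matrix is negative semidefinite by Lemma~\ref{l:semidef}. It is not definite. For $\Kum_n$ we have just seen this, and for the other types it follows from $N_\cD>b_2-3$.

By Perron--Frobenius, some non-zero effective combination of these divisors is orthogonal to all of them. Let $e$ be the primitive class on its ray. By Fact~\ref{f:div}, $e$ is non-negative on all exceptional divisors, and our $N_\cD+1$ divisors are vertical. This contradicts Lemma~\ref{l:vertical}. \qed

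\section{Known types, constructions}\label{s:constr}

Write $\Lambda=U\oplus K$. The following proposition reduces Theorem~\ref{thm2}(2) to finding one lattice for each type.

\begin{prop}\label{p:constr}
Let $M\subset K$ be a primitive negative definite sublattice of rank $\geq3$, and let $R$ be the set of roots in $M$. Then there are a manifold $X$ of type $\cD$, an integer $d_0$ and $f(R)$ exceptional divisors on $X$ with the following property. For every integer $h\gg0$, these divisors have degree $\leq d_0$ with respect to some ample class of square $2h$.
\end{prop}

\begin{proof}
We first construct the manifold, and then its polarizations.

\subsection{Step 1}
By the surjectivity of the period map and the projectivity criterion \cite{Hu}, there is a manifold $X$ with $\NS(X)=U\oplus M$. Fix an ample class $H_0$. Let $e,e'$ be a standard basis of $U$ with $q(e,H_0)>0$.

If $q(e,E)<0$ for an exceptional $E$, we apply $s_E$ to the decomposition $U\oplus K$. This lowers the positive integer $q(e,H_0)$. After finitely many steps, $e$ is as in Section~\ref{s:upper}.

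Inspection of the table of roots shows that if $x+ke$ is a root with $x\in M$, then so is $x$. Thus $R$ has the same meaning as before, and there are $f(R)$ vertical divisors by Lemma~\ref{l:vertical}.

\subsection{Step 2}
Write $H_0/q(H_0,e)=e'+\xi_0+s_0e$ with $\xi_0\in M_\RR$. A wall through $e$ is defined by a class $y+be$, with $y$ in a finite subset of $M$ and $b\in\ZZ$. It contains $e'+\xi+se$ exactly when $b+q(y,\xi)=0$. These affine hyperplanes are locally finite in $M_\RR$, so a small ball $B$ around $\xi_0$ avoids all of them.

Consider the connected set
$$
\Omega=\{\omega=e'+\xi+se:\ \xi\in B,\ q(\omega)>\beta\}.
$$
Suppose that a wall $z^\perp$ contains some $\omega\in\Omega$. Then $k=q(z,e)\neq0$. The vector $z-k\omega$ is orthogonal to $e$, so
$$
0\geq q(z-k\omega)=q(z)+k^2q(\omega)>0,
$$
a contradiction. Thus $\Omega$ lies in a single chamber.

Every exceptional divisor is positive on $e'+\xi_0+se$ for $s\geq s_0$, and hence on this chamber. By Fact~\ref{f:walls} we may replace $X$ by a birational model on which all classes in $\Omega$ are ample.

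\subsection{Step 3}
We claim that for a large prime $m$, the function $q(x)/2$ takes all values modulo $m$ on $M\cap mB$.

Choose pairwise orthogonal non-zero vectors $y_1,y_2,y_3\in M$. For some $\varepsilon>0$ and all large $m$, the set $M\cap mB$ contains a box
$$
x_0+s_1y_1+s_2y_2+s_3y_3,\qquad 0\leq s_i<\varepsilon m .
$$
On this box, $q/2$ is a sum of three quadratic polynomials in the separate variables $s_i$, with leading coefficients prime to $m$. Incomplete quadratic Gauss sums modulo $m$ are $O(\sqrt m\log m)$. So each residue is taken $\varepsilon^3m^2+O(m^{3/2}\log^3m)$ times, which proves the claim.

Fix such a prime $m$. Given an integer $h$ with $2h>\beta m^2$, choose $x\in M\cap mB$ and $s\in\ZZ$ with $q(x)+2ms=2h$. Then $H=me'+x+se$ lies in $m\Omega$, so it is ample, and $q(H)=2h$. A vertical divisor $E$ has degree $q(E,me'+x)$, which is bounded independently of $h$.
\end{proof}

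\subsection{Proof of Theorem~\ref{thm2}(2)}
We exhibit $M$ with $f(R)=N_\cD$. For type $\KKK^{[n]}$ we take a K3 surface $S$ with a primitive class $C$ of square $2n-2$, and we put
$$
K=C^\perp\subset H^2(S,\ZZ),\qquad M=K\cap\NS(S).
$$
If $F\in\NS(S)$ satisfies $F^2=0$ and $C.F=2$, then
\begin{equation}\label{eq:delta}
\delta=C-(n-1)F
\end{equation}
lies in $M$, has square $2-2n$, and pairs with $K$ into $(n-1)\ZZ$. So $\delta$ is a root as soon as it is primitive.

When $S$ is the minimal resolution of a double plane, we write $\ell$ for the pull-back of a line. As $|\ell|$ has no base points, \cite{SD} shows that
\begin{equation}\label{eq:SD}
\text{no class } x\in\NS(S)\text{ satisfies } x^2=0 \text{ and } x.\ell=1 .
\end{equation}

\smallskip\noindent
\emph{Type $\KKK^{[2]}$.} Let $S$ be branched along six general lines, and let $C=\ell$. Then $R=15A_1$ and $f(R)=30$. We denote this lattice $M$ by $M_2$.

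\smallskip\noindent
\emph{Type $\KKK^{[n]}$, $n=2j+1$.} Let $S$ be the Kummer surface of a product of two elliptic curves. The two projections induce elliptic fibrations with sections. Their fibre classes $F',F$ span a primitive sublattice $U(2)$.

Put $C=F'+jF$. The only curves orthogonal to $C$ are the 16 nodal curves, so $R_0=16A_1$. The long root $\delta=F'-jF$ is orthogonal to them. By Lemma~\ref{l:dich}, $f(R)=34$.

\smallskip\noindent
\emph{Type $\KKK^{[n]}$, $n=2j+2\geq4$.} Let $S$ be branched along six lines with one triple point and twelve double points. The $(-2)$-classes orthogonal to $\ell$ form the system $D_4+12A_1$. Choose one such class $r\in D_4$, and put $F=\ell-r$ and $C=\ell+jF$.

The only proper even overlattice of $\langle\ell,F\rangle$ contains $F/2$. So $\langle\ell,F\rangle$ is primitive by \eqref{eq:SD}. Hence $C$ and the vector $\delta=\ell-(j+1)F$ from \eqref{eq:delta} are primitive.

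Write a $(-2)$-vector of $M$ as $x=\lambda\delta+y$ with $y\perp\ell,F$. Then $2\lambda=x.F\in\ZZ$ and $(2n-2)\lambda^2\leq2$. If $\lambda\neq0$, then $n=4$ and, up to sign, $\lambda=1/2$. In that case $x+F=\ell/2+y$ violates \eqref{eq:SD}.

So $R_0$ consists of the vectors of $D_4+12A_1$ orthogonal to $r$. That is, $R_0=15A_1$, and it is orthogonal to $\delta$. By Lemma~\ref{l:dich}, $f(R)=32$.

\smallskip\noindent
\emph{Type $\OG10$.} Let $\delta\in A_2\subset K$ be a long root. Identify $\delta^\perp=U^2\oplus E_8^2\oplus\langle-2\rangle$ with the lattice $\ell^\perp\supset M_2$. Let $M$ be the primitive closure of $\ZZ\delta\oplus M_2$.

Suppose that a $(-2)$-vector $x\in M$ is not orthogonal to $\delta$. Up to sign, $q(x,\delta)=-3$. Then $r=2x-\delta$ is a $(-2)$-vector of $M_2$ which pairs evenly with $\ell^\perp$. Hence $(\ell+r)/2\in\NS(S)$, contrary to \eqref{eq:SD}. So $R_0=15A_1$ and $f(R)=32$.

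\smallskip
For the remaining types, let $u_1,v_1,u_2,v_2$ be a standard basis of $U^2\subset K$.

\smallskip\noindent
\emph{Type $\OG6$.} Let $g,g'$ generate the two summands $\langle-2\rangle$. The four roots
$$
2u_1+g+g',\quad2v_1+g+g',\quad2u_2+g-g',\quad2v_2+g-g'
$$
are pairwise orthogonal of square $-4$. Let $M$ be the primitive closure of their span. A root in $M$ pairs evenly with all $u_i,v_i$, so it is an integral combination of these four. Hence it equals one of them up to sign, and $f(R)=8$.

\smallskip\noindent
\emph{Type $\Kum_n$.} Let $g$ generate the summand $\langle-2-2n\rangle$. We take for $M$ a primitive negative definite sublattice of rank 3. For $n\geq3$ we require that it contains the root $g$. For $n=2$ we require that it contains the roots $3u_1+g$ and $3v_1+g$, which span a negative definite plane. Then $f(R)\geq N_\cD$, and equality holds by Section~\ref{s:upper}. \qed

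\section{Concluding remarks}\label{s:final}

\subsection{}
The number $24\nu$ has appeared before. Sawon showed that it is the degree of the discriminant of a Lagrangian fibration over $\mathbb P^n$ with principally polarized fibres and sufficiently mild degenerations \cite{Sa}. Theorem~\ref{thm1} needs no fibration, and no assumption on polarization types or singularities.

\subsection{}
For type $\KKK^{[n]}$ one has $24\nu=6(n+3)$. By Theorem~\ref{thm2}, the bound of Theorem~\ref{thm1} is therefore attained in this series exactly for $n\leq2$.

\subsection{}
Miyaoka's bound also counts nodal and cuspidal fibres of elliptic pencils. Their analogues are uniruled prime divisors of square zero. Lemma~\ref{l:mean} does not apply to such divisors, and our theorems say nothing about them.

\subsection{}
Proposition~\ref{p:ineq} is effective. For type $\KKK^{[n]}$ we have $\rho=(n+3)/2$ and $|q(E)|\geq2$. So there are at most $6(n+3)$ exceptional divisors of degree $\leq d$ once $4h>(4n-3)(6n+19)^2d^2$. We have not determined the best thresholds for $h$ in Theorems~\ref{thm1} and~\ref{thm2}, nor the least possible $d_0$.

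\end{document}
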